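\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Higher Torsions and Integrability]{Higher Nijenhuis Torsions and Integrability:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A45, 58A30.}


\begin{abstract}
We give a short proof of the theorem of Tempesta and Tondo that, if a generalized Nijenhuis torsion of an operator field vanishes, then its generalized eigen-distributions and all their direct sums are integrable. Modulo such a sum, the Lie bracket is a tensor, and the vanishing of each torsion forces that of the preceding one by Sylvester's lemma.

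The argument treats all levels and all sums at once. It uses neither Jordan chains nor the torsion of any auxiliary operator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The search for tensorial criteria for the integrability of eigen-distributions goes back to A. Nijenhuis \cite{Nij} and J. Haantjes \cite{Haa}. For a semisimple operator field with real spectrum, Haantjes showed that the eigen-distributions and their sums are integrable exactly when the torsion now named after him vanishes. The Nijenhuis and Haantjes torsions are the first two terms of a sequence $\tau^{(m)}_{\bs A}$, $m\geq 1$, introduced independently by Y. Kosmann-Schwarzbach \cite{KS} and by P. Tempesta and G. Tondo \cite{TT1}.

In \cite[Theorem 40]{TT}, Tempesta and Tondo proved that the vanishing of any one of these torsions implies the integrability of the generalized eigen-distributions of $\bs A$ and of all their direct sums, without assuming that $\bs A$ is semisimple. Their proof follows the Lie brackets of generalized eigenvectors along Jordan chains. Later, D. Reyes Nozaleda, Tempesta and Tondo \cite{RTT}, extending work of O. Bogoyavlenskij \cite{Bog}, showed that for $m\geq2$ the condition $\tau^{(m)}_{\bs A}=\bs 0$ is inherited by polynomials in $\bs A$ with variable coefficients. This property opens a second route to the theorem, which can be read off from the recent work of A. Bolsinov, A. Konyaev and V. Matveev \cite{BKM}. These authors also allow complex and colliding eigenvalues.

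The purpose of this note is to give a proof that needs neither of these techniques.

The idea is to work modulo the distribution $\cD$ whose integrability is in question. On $\cD$, the Lie bracket taken modulo $\cD$ is a tensor, so the recursion defining the torsions becomes pointwise linear algebra from level zero onwards. Each of its steps is injective, because $\bs A$ has disjoint spectra on $\cD$ and on $TM/\cD$. One can therefore descend from the torsion of level $m$ to the Lie bracket itself. This gives a necessary and sufficient condition for the integrability of $\cD$ (Proposition \ref{pr:crit}), of which the theorem of Tempesta and Tondo (Theorem \ref{th:main}) is an immediate consequence.

The ingredients are known. The bracket modulo $\cD$ is the classical curvature tensor of a distribution. The factorization of the recursion into two steps is the one expressed by Bogoyavlenskij's polynomial representation \cite{Bog}, applied to higher levels in \cite{KS}, \cite{RTT}. Lemma \ref{lm:syl} is Sylvester's \cite{Syl}, with its standard proof; it has already served in Nijenhuis geometry, for instance to split symmetries in \cite[Section 2.1]{BKM4}. Our contribution is to combine these facts on the quotient $TM/\cD$. The only results used without proof are elementary linear algebra and the Frobenius theorem: a smooth distribution of constant rank is integrable if and only if it is involutive.

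\section{Preliminaries on torsions and eigen-distributions}\label{sec:prel}

We first fix the notation and the standing hypotheses. Let $M$ be a smooth manifold of dimension $n$, and let $\bs A$ be an \textit{operator} on $M$, that is, a smooth $(1,1)$ tensor field. By a distribution we mean a smooth subbundle $\cD\subseteq TM$ of constant rank; its sections form the module $\Gamma(\cD)$.

\begin{definition}\cite{KS}, \cite{TT1}
For vector fields $X,Y$, put $\tau^{(0)}_{\bs A}(X,Y):=[X,Y]$. The generalized Nijenhuis torsion of level $k\geq1$ is
\begin{equation}\label{eq:rec}
\begin{split}
\tau^{(k)}_{\bs A}(X,Y):={}&\bs A^2\tau^{(k-1)}_{\bs A}(X,Y)+\tau^{(k-1)}_{\bs A}(\bs AX,\bs AY)\\
&-\bs A\Big(\tau^{(k-1)}_{\bs A}(X,\bs AY)+\tau^{(k-1)}_{\bs A}(\bs AX,Y)\Big) \ .
\end{split}
\end{equation}
\end{definition}

Levels $1$ and $2$ give the Nijenhuis and the Haantjes torsion, respectively.

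Whenever we speak of eigen-distributions, we adopt the hypotheses of \cite{TT}: the eigenvalues $\lambda_1,\ldots,\lambda_s$ of $\bs A$ are real and pointwise distinct, and the \textit{generalized eigen-distributions}
\begin{equation}\label{eq:Di}
\cD_i:=\ker(\bs A-\lambda_i\bs I)^{n},\qquad i=1,\ldots,s,
\end{equation}
have constant rank. They are $\bs A$-invariant, and $TM=\cD_1\oplus\cdots\oplus\cD_s$. In \cite{TT} the exponent in Eq. \eqref{eq:Di} is the Riesz index of $\lambda_i$, which gives the same kernel. That index is assumed there to be locally constant; we shall not need this.

\section{Frobenius integrability and the Tempesta--Tondo theorem}

\subsection{Invariant distributions: A necessary and sufficient condition}

We begin with a fact from linear algebra.

\begin{lemma}[Sylvester]\label{lm:syl}
Let $a:V\to V$ and $b:W\to W$ be endomorphisms of finite-dimensional real vector spaces, with no common complex eigenvalue. If a linear map $F:V\to W$ satisfies $bF=Fa$, then $F=0$.
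\end{lemma}

\begin{proof}
Let $q$ be the characteristic polynomial of $a$. Then $q(b)F=Fq(a)=0$ by the Cayley--Hamilton theorem. Since no eigenvalue of $b$ is a root of $q$, the map $q(b)$ is invertible.
\end{proof}

If a distribution $\cD$ is $\bs A$-invariant, then $\bs A$ induces an endomorphism $a$ of $\cD$ and an endomorphism $b$ of $TM/\cD$.

\begin{proposition}\label{pr:crit}
Let $\cD$ be an $\bs A$-invariant distribution such that, at each point, $a$ and $b$ have no common complex eigenvalue. Let $m\geq1$. Then $\cD$ is integrable if and only if
\begin{equation}\label{eq:crit}
\tau^{(m)}_{\bs A}(X,Y)\in\Gamma(\cD)\qquad\text{for all } X,Y\in\Gamma(\cD) \ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi:TM\to TM/\cD$ be the projection, and set
\[
\Omega_k(X,Y):=\pi\,\tau^{(k)}_{\bs A}(X,Y),\qquad X,Y\in\Gamma(\cD),\quad k\geq0 \ .
\]
Integrability means $\Omega_0=0$, by the Frobenius theorem, and condition \eqref{eq:crit} means $\Omega_m=0$. Since $\pi\bs A=b\,\pi$, the recursion \eqref{eq:rec} can be written in two steps:
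\begin{align}
S_k(X,Y)&:=b\,\Omega_{k-1}(X,Y)-\Omega_{k-1}(X,aY) \ , \label{eq:step1}\\
\Omega_k(X,Y)&\phantom{:}=b\,S_k(X,Y)-S_k(aX,Y) \ . \label{eq:step2}
\end{align}
In particular, $\Omega_0=0$ implies $\Omega_m=0$.

For the converse, note that $\Omega_0$ is $C^\infty(M)$-bilinear, because
\[
[fX,gY]-fg[X,Y]=fX(g)\,Y-gY(f)\,X\in\Gamma(\cD) \ .
\]
By Eqs. \eqref{eq:step1} and \eqref{eq:step2}, so are all the $S_k$ and $\Omega_k$. We may thus fix a point $p$ and regard them as bilinear maps $\cD_p\times\cD_p\to T_pM/\cD_p$. Suppose that $\Omega_k=0$, with $k\geq1$. By Eq. \eqref{eq:step2}, Lemma \ref{lm:syl} applies to each map $F=S_k(\cdot,Y)$, so $S_k=0$. By Eq. \eqref{eq:step1}, it then applies to each map $F=\Omega_{k-1}(X,\cdot)$, so $\Omega_{k-1}=0$. Hence $\Omega_m=0$ implies $\Omega_0=0$.
\end{proof}

\subsection{Main Theorem}

It remains to check the spectral hypothesis for a sum of eigen-distributions.

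\begin{theorem}[Tempesta--Tondo]\label{th:main}
Let $\bs A$ be an operator as in Section \ref{sec:prel}, with $\tau^{(m)}_{\bs A}=\bs 0$ for some $m\geq1$. Then, for every $J\subseteq\{1,\ldots,s\}$, the distribution $\cD=\bigoplus_{i\in J}\cD_i$ is integrable. In other words, the generalized eigen-distributions of $\bs A$ and all their direct sums are integrable.
\end{theorem}

\begin{proof}
The distribution $\cD$ is $\bs A$-invariant. The eigenvalues of $\bs A$ on $\cD$ are the $\lambda_i$ with $i\in J$, and those on $TM/\cD\cong\bigoplus_{j\notin J}\cD_j$ are the $\lambda_j$ with $j\notin J$. These two sets are disjoint at every point, so Proposition \ref{pr:crit} applies.
\end{proof}

\begin{remark}\label{rm:complex}
The same proof covers complex and colliding eigenvalues. Suppose that the characteristic polynomial of $\bs A$ is a product $\chi_1\cdots\chi_s$ of monic polynomials with smooth real coefficients, pairwise coprime at each point, and put $\cD_i:=\ker\chi_i(\bs A)$. By the primary decomposition theorem, $\cD_i$ has constant rank $\deg\chi_i$, so it is a distribution, and $TM=\bigoplus_i\cD_i$. The eigenvalues of $\bs A$ on $\cD_i$ are the roots of $\chi_i$, and the proof of Theorem \ref{th:main} goes through unchanged. In this generality, the result is part of the splitting theorem of \cite[Theorem 1.3 and Remark 1.2]{BKM}.
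\end{remark}

\subsection{Block-diagonalization}

For completeness, we recall how the normal form of \cite[Proposition 43]{TT} follows. The deduction is the one given there.

\begin{corollary}
Under the hypotheses of Theorem \ref{th:main}, or those of Remark \ref{rm:complex} with $\tau^{(m)}_{\bs A}=\bs 0$, every point lies in a chart where $\bs A$ is block-diagonal, with one block for each $\cD_i$.
\end{corollary}

\begin{proof}
Each $\cE_i:=\bigoplus_{j\neq i}\cD_j$ is integrable. Hence its annihilator $\cE_i^\circ$ has a local basis of exact forms $\rd x^{i,1},\ldots,\rd x^{i,r_i}$, where $r_i$ is the rank of $\cD_i$. As $T^*M=\bigoplus_i\cE_i^\circ$, the functions $x^{i,l}$ are local coordinates. For fixed $i$, the $r_i$ fields $\partial/\partial x^{i,l}$ lie in $\bigcap_{j\neq i}\cE_j=\cD_i$, so they span this invariant distribution.
\end{proof}

\subsection{A comparison with the earlier proofs}

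i) The proof in \cite{TT} first expands $\tau^{(m)}_{\bs A}$, $m\geq2$, on two Jordan chains of vector fields (Proposition 24 there). The derivatives of the eigenvalues, present at level $1$, must be seen to cancel at level $2$. Two further inductions along the chains then locate the Lie brackets, one for equal eigenvalues and one for different eigenvalues (Lemmas 36 and 38).

ii) The shortest earlier proof known to us consists in applying Propositions 2.3 and 2.4 of \cite{BKM} to $\bs B=\prod_{i\in J}(\bs A-\lambda_i\bs I)^n$. The first gives $\tau^{(m)}_{\bs B}=\bs 0$. The second uses the identity $\tau^{(m)}_{\bs B}(X,Y)=\bs B^{2m}[X,Y]$ on $\ker\bs B$ to conclude that $\ker\bs B=\ker\bs B^2$ is involutive. Most of the work is in the first statement, which is \cite[Theorem 3]{RTT}. Its proof starts from Bogoyavlenskij's formula for the Haantjes torsion of a polynomial in $\bs A$ with variable coefficients \cite{Bog}, where the derivatives of the coefficients must cancel. That formula is then carried to higher levels by induction, using the polynomial representation and a B\'ezout identity.

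Both routes thus rest on a cancellation that fails at level $1$, and both reach the case $m=1$ by passing to a higher level. In the proof of Proposition \ref{pr:crit} there is no such cancellation to verify. The only differential computation is the Leibniz rule for $[fX,gY]$, whose extra terms lie in $\cD$. Moreover, only the component of $\tau^{(m)}_{\bs A}$ that maps $\cD\times\cD$ to $TM/\cD$ is used. The other components carry further information, such as the conditions on the individual blocks found in \cite{BKM}, which we do not address.

For a semisimple operator, Eqs. \eqref{eq:step1} and \eqref{eq:step2} just multiply the $\cD_l$-component of the bracket of $\cD_i$ and $\cD_j$, where $i,j\in J$ and $l\notin J$, by $(\lambda_l-\lambda_i)(\lambda_l-\lambda_j)$. This is the classical computation behind \cite{Nij}, \cite{Haa}. Lemma \ref{lm:syl} replaces division by this factor when Jordan blocks are present, as the following example illustrates.

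\begin{example}
Let $\lambda,\mu,f,h$ be smooth functions on $\mathbb R^3$. In the frame
\[
e_1=\frac{\partial}{\partial x^1} \ ,\qquad e_2=\frac{\partial}{\partial x^2}+h\frac{\partial}{\partial x^3} \ ,\qquad e_3=\frac{\partial}{\partial x^3} \ ,
\]
define $\bs Ae_1=\lambda e_1$, $\bs Ae_2=\lambda e_2+fe_1$, $\bs Ae_3=\mu e_3$, and let $\cD$ be spanned by $e_1,e_2$. Here $b$ is multiplication by $\mu$. Since each $\Omega_k$ is skew-symmetric, Eqs. \eqref{eq:step1} and \eqref{eq:step2} give
\[
\Omega_m(e_1,e_2)=(\mu-\lambda)^{2m}\,\Omega_0(e_1,e_2)=(\mu-\lambda)^{2m}\,\frac{\partial h}{\partial x^1}\,\pi(e_3) \ .
\]
If $\lambda\neq\mu$ everywhere, every level detects the obstruction $\partial h/\partial x^1$ to the integrability of $\cD$, whatever the function $f$. If $\lambda\equiv\mu$, condition \eqref{eq:crit} holds for every $h$ and every $m\geq1$. Thus the spectral hypothesis of Proposition \ref{pr:crit} cannot be dropped.
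\end{example}

\end{document}
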